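\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\renewcommand{\phi}{\varphi}
\renewcommand{\models}{\vDash}
\newcommand{\U}{\mathfrak U}
\newcommand{\pfin}{\mathscr P_{\mathrm{fin}}}
\newcommand{\Inv}{\widetilde{\operatorname{Inv}}(\U)}
\newcommand{\doms}{\ge_{\mathrm D}}
\newcommand{\domeq}{\sim_{\mathrm D}}
\newcommand{\wort}{\perp^{\mathrm w}}
\newcommand{\nwort}{\not\perp^{\mathrm w}}
\newcommand{\class}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\wt}{wt}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{pr}[defin]{Proposition}
\newtheorem{co}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{eg}[defin]{Example}
\newtheorem{rem}[defin]{Remark}
\newtheorem{fact}[defin]{Fact}
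\newtheorem*{claim}{Claim}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\title{Domination by products of $1$-types\\ in NIP and dp-minimal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in an $\mathsf{NIP}$ theory every invariant type is dominated by a product of invariant $1$-types, finitely many if the theory is strongly dependent. We then compute the domination monoid of every dp-minimal theory. It is well-defined, it is generated by $1$-types, and it is the direct sum of a free semilattice and a free commutative monoid.
\end{abstract}

Anyone who has to describe the types of a theory would like to deal with one variable and stop there. Up to domination, classical stability theory grants this wish. Over a saturated model of a superstable theory, every type is domination-equivalent to a finite product of regular types, which may be taken in one variable. This paper is about how much of that survives in the presence of an order.

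Outside of stability one works with \emph{invariant types} over a monster model $\U$, and with their tensor product. A type $p(x)$ \emph{dominates} $q(y)$ iff $p$ implies $q$ with the help of a small type in $xy$. The quotient by the induced equivalence relation is denoted by $\Inv$. When the product descends to it, which is not always the case~\cite{product}, it is called the \emph{domination monoid}.

Outside of stability, this monoid has been computed one theory, or one family of theories, at a time. The first was that of algebraically closed valued fields~\cite{hhm}. Later came dense meet-trees~\cite{trees}, real closed fields with or without a convex valuation~\cite{ehm,omin}, the $p$-adics and Presburger Arithmetic~\cite{hm}, and linear o-minimal groups~\cite{aem}. The proofs go through quantifier elimination or valuation theory. Yet in all these cases the answer has the same shape; for dense meet-trees it reads $\pfin(X)\oplus\bigoplus_{g\in\U}\mathbb N$. The main difficulty is to show that $1$-types suffice. That they do in every o-minimal theory is the hypothesis of the structure theorem in~\cite{omin}, and the Main Conjecture of~\cite{aem}.

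All the theories just listed are dp-minimal, and we show that this alone accounts for the shape of the answer. The reduction to one variable needs even less.

After some preliminaries in Section~\ref{sec:prelim}, we develop in Section~\ref{sec:control} a substitute for prime models that is available in all $\mathsf{NIP}$ theories. In Section~\ref{sec:nip} we combine it with Simon's finite-co-finite theorem~\cite{distal} to obtain our first main result.

\begin{alphthm}[Theorem~\ref{thm:nip}]\label{thm:A}
If $T$ is $\mathsf{NIP}$, every invariant type is dominated by a product of at most $|T|$ invariant $1$-types. If $T$ is strongly dependent, a finite product suffices.
\end{alphthm}

\noindent The proof is by induction on the number of parameters in a formula, and not on the number of variables of the type. In Section~\ref{sec:dpmin} we specialise to dp-minimal theories, where domination can be improved to domination-equivalence.

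\begin{alphthm}[Theorem~\ref{thm:dpmin}]\label{thm:B}
If $T$ is dp-minimal, every invariant type is domination-equivalent to a finite product of $1$-types. The domination monoid is well-defined, and
\[\Inv\cong\pfin(X)\oplus\bigoplus_{Y}\mathbb N.\]
Here $Y$ is the set of classes of nonrealised generically stable $1$-types, and $X$ is the set of classes of invariant $1$-types which are not generically stable.
\end{alphthm}

\noindent Both theorems also hold for types of imaginaries. Theorem~\ref{thm:B} covers all weakly o-minimal and C-minimal theories, all theories of trees, and all monadically $\mathsf{NIP}$ theories (see~\cite{dgl,dpord,laskowski}). In particular, it proves the Main Conjecture of~\cite{aem}. It also shows that the splitting into residue field and value group found in~\cite{hhm} is an instance of a general splitting into a generically stable part and an idempotent one.

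The closest general results we know of are Simon's analysis of invariant $1$-types in dp-minimal theories~\cite{dpinv}, and Laskowski's decomposition of invariant types in monadically $\mathsf{NIP}$ theories into finitely satisfiable, generically stable and definable parts~\cite{laskowski}. Section~\ref{sec:beyond} extends Theorem~\ref{thm:B} a little further, and shows that neither theorem survives dropping its hypothesis.

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:beyond}, $T$ is a complete $\mathsf{NIP}$ theory in a language $L$. We allow many sorts. We fix a family of \emph{home sorts} such that every element lies in the definable closure of finitely many elements of these sorts. A \emph{singleton} is an element of a home sort, and a \emph{$1$-type} is the type of a singleton. This is how imaginaries are covered.

As in~\cite{omin,aem}, the model $\U$ is $\kappa$-saturated and $\kappa$-strongly homogeneous for a strong limit $\kappa>|T|$, and \emph{small} means ``of size less than $\kappa$''. Realisations of global types live in a larger monster model. The letters $M,N$ denote small models of size at least $|T|$. A \emph{type} has finitely many variables, while a \emph{$*$-type} may have any small number of them.

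\subsection{Invariant types}

Let $p$ be a global $*$-type which is invariant over $M\prec\U$; we call $M$ a \emph{base} for $p$. For any set $B$, we write $p|B$ for the restriction to $B$ of the canonical $M$-invariant extension of $p$. We have $(a,b)\models p\otimes q$ iff $b\models q$ and $a\models p|\U b$. An infinite product $\bigotimes_{i<\delta}p_i$ is the union of the products $p_{i_0}\otimes\ldots\otimes p_{i_n}$ with $i_0<\ldots<i_n<\delta$.

A sequence $(a^j)_{j\in J}$ is \emph{Morley} for $p$ over $B\supseteq M$ iff $a^j\models p|Ba^{<j}$ for all $j$. When $B=\U$, its type is denoted by $p^{(J)}$. Concatenation of sequences is denoted by $+$. We say that $p,q$ \emph{commute} iff $p(x)\otimes q(y)=q(y)\otimes p(x)$. By associativity, a type commuting with two types commutes with their product.

The following manipulations are used throughout, often without mention.

\begin{rem}\label{rem:basic}
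Let $p,q$ be $M$-invariant.
\begin{enumerate}
\item If $B\supseteq M$ and $a\models p|B$, every set $C$ has a conjugate $C'$ over $B$ with $a\models p|BC'$.
\item If $\sigma$ is a set of formulas over $M$ and $p\cup q\cup\sigma$ is consistent, then so is $(p|B)\cup(q|B)\cup\sigma$, for every $B$. Indeed, finite subsets of $B$ have $M$-conjugates in $\U$.
\item If $V\succ M$ is $|M|^+$-saturated, an $M$-invariant type over a superset of $V$ is determined by its restriction to $V$.
\end{enumerate}
\end{rem}

\begin{fact}\label{fact:nip}
\leavevmode
\begin{enumerate}
\item\label{f:morley} If $p,q$ are $N$-invariant and $p^{(\omega)}|N=q^{(\omega)}|N$, then $p=q$ \cite[Proposition~2.36]{guide}.
\item\label{f:ext} Let $p(x)$ be an $N$-invariant $*$-type, and $\sigma(x,y)$ a set of formulas over $N$ consistent with $p$. Then $p\cup\sigma$ extends to a global $N$-invariant $*$-type.
\item\label{f:fcf} (Finite-co-finite theorem~\cite{distal}.) Let $I_1+I_2+I_3$ be indiscernible, with $I_1,I_3$ infinite and $I_1+I_3$ indiscernible over $A$. Then every formula over $A$ defines a finite or cofinite subset of $I_2$.
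\item\label{f:gs} An invariant type $g$ is \emph{generically stable} iff it commutes with itself. In this case it commutes with every invariant type. Moreover, each formula of $g$ holds of all but finitely many terms of any Morley sequence of $g$ over a base \cite[Theorem~2.29, Proposition~2.33]{guide}.
\end{enumerate}
\end{fact}

To see point~\ref{f:ext}, note that $p\cup\sigma$ is consistent and fixed by the automorphisms over $N$, so it does not divide over $N$. Over models, forking equals dividing~\cite{ck}, and nonforking global types are invariant~\cite[Corollary~5.22]{guide}.

A tuple $d$ \emph{breaks} a sequence $I$ over $A$ iff $I$ is not indiscernible over $Ad$. Suppose that a finite tuple $d$ breaks over $A$ each of the infinite sequences $(I_i)_{i<\delta}$, and that these are mutually indiscernible over $A$. By $\mathsf{NIP}$ we have $\delta<|T|^+$. The theory is \emph{strongly dependent} iff $\delta$ is always finite, and \emph{dp-minimal} iff $\delta\le1$ whenever $d$ is a singleton. In a dp-minimal theory, $\delta\le n$ whenever $d$ is definable over $n$ singletons~\cite{kou}.

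\subsection{Domination}

\begin{defin}
Let $p(x),q(y)$ be invariant $*$-types. We write $p\doms q$ iff there is a small set $\rho(x,y)$ of formulas over $\U$ such that $p\cup\rho$ is consistent and implies $q$. We call $\rho$ a \emph{witness}. We write $p\domeq q$ iff $p\doms q\doms p$, and $p\wort q$ iff $p(x)\cup q(y)$ is complete.
\end{defin}

A witness may always be enlarged to a complete type over a common base for $p$ and $q$. The poset $\Inv$ is the quotient by $\domeq$ of the set of invariant types, and $\class p$ is the class of $p$. We say that the domination monoid is \emph{well-defined} iff $\otimes$ is monotone for $\doms$ in both arguments. Note that weakly orthogonal invariant types commute, and that a product dominates its factors.

\begin{fact}\label{fact:dom}
Let $p,p',q$ be invariant, with $p\doms p'$.
\begin{enumerate}
\item\label{d:base} If $\rho$ is a witness over a common base $M$, then $(p|B)\cup\rho\vdash p'|B$ for all $B\supseteq M$.
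\item\label{d:left} We have $p\otimes q\doms p'\otimes q$.
\item\label{d:wort} If $p\wort q$, then $p'\wort q$. In particular, if $p\wort p'$ then $p'$ is realised.
\item\label{d:comm} If $p$ commutes with $q$, then so does $p'$. In particular, if $p$ is generically stable then so is $p'$.
\item\label{d:union} If $p\doms q_i$ for all $i<n$ and $\bigcup_i q_i(y^i)$ is complete, then $p\doms\bigotimes_i q_i$.
\end{enumerate}
\end{fact}
\begin{proof}
The first three points are \cite[Lemmas~1.12--1.14, Proposition~3.13]{product}. For~\ref{d:comm}, let $(a,a')\models p\cup\rho$ and $b\models q|\U aa'$. Then $a\models p|\U b$, so $a'\models p'|\U b$ by~\ref{d:base}. For~\ref{d:union}, take the union of the witnesses.
\end{proof}

\section{Controlling small sets}\label{sec:control}

In a stable theory, adding to $\U$ a tuple $c$ and passing to an a-prime model does not create new dependencies. Under $\mathsf{NIP}$ there may be no such model, because isolated types need not be dense. The main result of this section, Proposition~\ref{pr:control}, recovers what we need at the price of replacing $c$ by a Morley sequence.

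We start with a weak form of density of isolated types. The argument is in the spirit of Keisler's construction of smooth extensions of measures~\cite{keisler}, and of Shapirovskii's theorem on points of small $\pi$-character in compact spaces.

\begin{lemma}\label{lemma:isol}
Let $\lambda\ge|T|$, let $B$ be any set, and let $\pi(y)$ be a consistent set of at most $\lambda$ formulas over $B$, with $|y|\le\lambda$. There is $B'\subseteq B$ of size at most $2^\lambda$ with the following property. For every $C\subseteq B$ of size at most $\lambda$, some consistent set $\sigma(y)\supseteq\pi(y)$ of at most $\lambda$ formulas over $B'$ implies a complete type over $C$.
\end{lemma}
\begin{proof}
\begin{claim}
For every consistent set $\sigma(y)$ of formulas over $B$ there is $B_\sigma\subseteq B$, of size at most $\lambda$, such that each $\psi(y)\in L(B)$ is decided by a consistent set $\sigma\cup\{\chi\}$ with $\chi(y)\in L(B_\sigma)$.
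\end{claim}
\begin{claimproof}
Otherwise, choose inductively $\psi_\alpha(y)\in L(B)$, for $\alpha<\lambda^+$, such that $\psi_\alpha$ is not decided by any consistent $\sigma\cup\{\chi\}$ with $\chi$ over the parameters of the earlier formulas. By induction on the largest index involved, every assignment of truth values to finitely many $\psi_\alpha$ is consistent with $\sigma$. Infinitely many $\psi_\alpha$ are instances of the same $L$-formula, which contradicts $\mathsf{NIP}$.
\end{claimproof}
By taking the union of a chain of length $\lambda^+$, find $B'\subseteq B$ of size at most $2^\lambda$ which contains the parameters of $\pi$, and includes $B_\sigma$ whenever $\sigma$ is a consistent set of at most $\lambda$ formulas over $B'$. Given $C$, list the formulas in $y$ over $C$ in order type $\lambda$. Starting from $\pi$, decide them in turn, adding one formula over $B'$ at each step.
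\end{proof}

\begin{defin}
Let $q(z)$ be an invariant $*$-type. Let $\pi(y,z)$ be a small set of formulas over $\U$, with $y$ small, which is consistent with $q$. A \emph{refinement} of $\pi$ is a small set $\sigma(y,(z^j)_{j\in J})$ of formulas over $\U$, with $J$ a small linear order, which is consistent with $q^{(J)}$ and includes $\pi(y,z^j)$ for some $j\in J$.
\end{defin}

\begin{lemma}\label{lemma:stack}
Let $q,\pi$ be as above, and let $A\subset\U$ be small and include a base for $q$. For every $n$ there are refinements $\sigma_0,\ldots,\sigma_{n-1}$ of $\pi$ and a $*$-type $t$ over $A$ with the following property. Suppose that $I_0+\ldots+I_{n-1}+K$ is Morley for $q$ over $\U$, and that $\models\sigma_i(b^i,I_i)$ for all $i<n$. Then $b^{<n}\models t$, and $K$ is Morley for $q$ over $Ab^{<n}$.
\end{lemma}
\begin{proof}
We use induction on $n$, for all $A$ at once. The case $n=0$ is trivial. Assume the statement for $n$.

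Let $\lambda$ be a small cardinal bounding $|T|,|A|,|\pi|,|y|$ and $|z|$. Let $I=(c^j)_{j<(2^\lambda)^+}$ be Morley for $q$ over $\U$. Apply Lemma~\ref{lemma:isol} to $B=\U I$ and $\pi(y,c^0)$. The resulting $B'$ is included in $A'I'$, for some small $A'$ with $A\subseteq A'\subset\U$ and some nonempty proper initial segment $I'$ of $I$. Let $I''$ consist of the next $\omega$ terms of $I$.

The inductive hypothesis, applied to $A'$, gives $\sigma_0,\ldots,\sigma_{n-1}$ and a $*$-type $t'$ over $A'$. Realise $t'$ by $\tilde b\in\U$. The set $C=A\tilde bI''$ is a subset of $B$ of size at most $\lambda$. Hence there is a refinement $\sigma_n$ of $\pi$, over $A'$, such that $\sigma_n(y,I')$ implies a complete type over $C$.

Now let $I_0+\ldots+I_n+K$ and $b^0,\ldots,b^n$ be as in the statement. By finite character, we may assume that $K$ has order type $\omega$. By the inductive hypothesis, $b^{<n}\models t'$ and $I_n+K$ is Morley over $A'b^{<n}$. Therefore
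\[b^{<n}I_nK\equiv_{A'}\tilde bI'I''.\]
By the choice of $\sigma_n$, it follows that $\tp(b^{\le n}K/A)$ is the same for all choices of the $I_i$, the $b^i$ and $K$. One possible choice of $K$ is a Morley sequence over $\U I_0\ldots I_nb^{\le n}$, so both conclusions follow.
\end{proof}

\begin{pr}\label{pr:control}
Let $r(x)$ be an $M$-invariant type, $q$ an invariant $*$-type, and $c\models q$. Let $\pi(y)$ be a small consistent set of formulas over $\U c$, with $y$ small. There are $b\models\pi$ and a small Morley sequence $I$ of $q$ over $\U$, having $c$ among its terms, such that
\[r|\U I\vdash r|Mb.\]
\end{pr}
\begin{proof}
We first deal with one formula.
\begin{claim}
Let $\phi(x,y)\in L(M)$. There are a finite Morley sequence $I$ of $q$ over $\U$ containing $c$, and $\chi(y)\in L(\U I)$ consistent with $\pi$, such that $(r|\U I)(x)\cup\pi(y)\cup\{\chi(y)\}$ decides $\phi(x,y)$.
\end{claim}
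\begin{claimproof}
Write $\pi$ as $\pi(y,c)$. By compactness, it is enough to find a refinement $\sigma$ of $\pi(y,z)$ such that $(r|\U I)(x)\cup\sigma(y,I)$ decides $\phi$, for $I$ a Morley sequence over $\U$ of the appropriate order type. Suppose there is none.

Fix $n$, and apply Lemma~\ref{lemma:stack} to some $A\supseteq M$. Let $I_0+\ldots+I_{n-1}$ be as in that lemma, and let $d\models r|\U I_0\ldots I_{n-1}$. Each $r|\U I_i$ is complete, so our assumption gives realisations $b^i_0,b^i_1$ of $\sigma_i(y,I_i)$ with $\models\neg\phi(d,b^i_0)\land\phi(d,b^i_1)$. For every $\eta\in 2^n$, the tuple $(b^i_{\eta(i)})_{i<n}$ realises $t$. Hence $t$ says that $y^0,\ldots,y^{n-1}$ are shattered by $\phi$. For large $n$ this contradicts $\mathsf{NIP}$.
\end{claimproof}
List the $L(M)$-formulas in $x,y$ as $(\phi_\alpha)_{\alpha<\lambda}$, where $\lambda$ is small and bounds the size of all the data. We build increasing chains of Morley sequences $I_\alpha$ of $q$ over $\U$, and of consistent sets $\pi_\alpha(y)$ over $\U I_\alpha$, all of size at most $\lambda$. Start with $I_0=(c)$ and $\pi_0=\pi$, and take unions at limit stages. At successor stages, apply the Claim to $\phi_\alpha$, with $\tp(I_\alpha/\U)$, $I_\alpha$ and $\pi_\alpha$ in place of $q$, $c$ and $\pi$. Concatenating the resulting sequence gives a Morley sequence $I_{\alpha+1}$ of $q$ which includes $I_\alpha$, and we let $\pi_{\alpha+1}=\pi_\alpha\cup\{\chi\}$.

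Let $I=I_\lambda$ and $b\models\pi_\lambda$. Then $r|\U I$ implies a complete type over $Mb$, which can only be $r|Mb$.
\end{proof}

\section{Domination by products of $1$-types}\label{sec:nip}

In this section we prove Theorem~\ref{thm:A}. Fix a type $r(x)$ with base $M$, and let $\lambda=|M|$. We first single out some small sets over which $r$ can be recognised among invariant types.

\begin{defin}
A \emph{frame} is a pair $(N,D)$ such that
\begin{enumerate}
\item $N\succ M$ has size $\lambda$;
\item for every finite $a\in N$, the model $N$ contains a Morley sequence of $r$ over $Ma$ of order type $\omega+\omega$; and
\item $D$ is a Morley sequence of $r$ over $N$ of order type $\omega$.
\end{enumerate}
\end{defin}

Frames are not required to lie in $\U$. Being a frame depends only on the type over $M$, and every set of size at most $\lambda$ is included in the first component of some frame.

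\begin{lemma}\label{lemma:frame}
Let $(N,D)$ be a frame such that $N\prec\U$ and $D$ is Morley for $r$ over $\U$. If $d\models r|ND$ and $\tp(d/\U)$ is $N$-invariant, then $d\models r$.
\end{lemma}
\begin{proof}
Suppose that $r'=\tp(d/\U)$ differs from $r$. By Fact~\ref{fact:nip}(\ref{f:morley}), there is a largest $\ell$ such that $r^{(\ell)}$ and $(r')^{(\ell)}$ agree over $N$. Since $d\models r|N$, we have $\ell\ge1$. Put $s=r^{(\ell)}$. There are $a\in N$ and $\psi(x,z,a)$ such that, for every $e\in\U$ realising $s|N$, we have $\psi(x,e,a)\in r$ and $\neg\psi(x,e,a)\in r'$.

Choose four sequences of order type $\omega$ as follows.
\begin{itemize}
\item $I_1+I_2$ lies in $N$ and is Morley for $s$ over $Ma$.
\item $I_3$ lies in $\U$ and is Morley for $s$ over $N$.
\item $I_4$ is obtained by cutting $D$ into blocks of length $\ell$.
\end{itemize}
Then $I_1+I_2+I_3+I_4$ is Morley for $s$ over $Ma$, hence indiscernible over $Ma$. As $d\models r|ND$ and $r$ is $M$-invariant, $I_1+I_4$ is indiscernible over $Mad$, and $\psi(d,z,a)$ holds throughout $I_2$. But $\psi(d,z,a)$ fails throughout $I_3$. Applied to the middle segment $I_2+I_3$, Fact~\ref{fact:nip}(\ref{f:fcf}) gives a contradiction.
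\end{proof}

\begin{defin}
Let $p(v)$ be an invariant $*$-type, and $\rho(x,v)$ a small set of formulas over $\U$ consistent with $r\cup p$. An invariant type $s$ \emph{escapes} $(p,\rho)$ iff there are $u\models s$, $e\models p|\U u$ and $d\models r$ such that $\models\rho(d,e)$ and $d\nvDash r|\U u$.
\end{defin}

Note that a type which escapes is not weakly orthogonal to $r$. The next proposition says that powers of $1$-types are the only obstruction to domination.

\begin{pr}\label{pr:key}
Let $p$ be $M$-invariant and let $\rho$ be over $M$. Suppose that, for every $1$-type $q$ with a base of size $\lambda$ and every $m<\omega$, the type $q^{(m)}$ does not escape $(p,\rho)$. Then, for every frame $(N,D)$ in $\U$,
\[p(v)\cup\rho(x,v)\cup(r|ND)(x)\vdash r(x).\]
\end{pr}
\begin{proof}
Every tuple of $\U$ is definable over finitely many singletons of $\U$. So it is enough to prove the following for all $k$.
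\begin{quote}
$(*)_k$\quad Let $(N,D)$ be any frame, $c$ a tuple of $k$ singletons, and $(d,e)\models\rho$. If $d\models r|ND$ and $e\models p|NDc$, then $d\models r|Nc$.
\end{quote}
The case $k=0$ is trivial. Assume $(*)_k$, and let $N,D,c,d,e$ be a counterexample to $(*)_{k+1}$. Write $c=c_0c'$, with $c_0$ a singleton. Being a counterexample depends only on the type over $M$, so we may assume $N\prec\U$.

We first make the counterexample invariant. By Fact~\ref{fact:nip}(\ref{f:ext}), there is a global $N$-invariant $t$ extending $r^{(\omega)}\cup\tp(Dc/N)$, where $r^{(\omega)}$ is taken in the variables corresponding to $D$. The restriction of $p\otimes t$ to $N$ is $\tp(eDc/N)$. By the same fact, $(p\otimes t)\cup\tp(deDc/N)$ has a global $N$-invariant extension. Replace $deDc$ by a realisation of it. We still have a counterexample, and now:
\begin{itemize}
\item $e\models p|\U c$;
\item the $1$-type $q=\tp(c_0/\U)$ is $N$-invariant; and
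\item $d\models r$, by Lemma~\ref{lemma:frame}.
\end{itemize}

Next we absorb $c_0$ into a new frame. Take a frame whose first component includes $Nc_0$, and apply Proposition~\ref{pr:control} to its type over $Nc_0$. This yields a frame $(N_1,D_1)$ with $Nc_0\subseteq N_1$, and a Morley sequence $I$ of $q$ over $\U$, such that
\[r|\U I\vdash r|N_1D_1.\]
After conjugating $IN_1D_1$ over $\U c$, we may assume that $e\models p|\U cIN_1D_1$. No finite power of $q$ escapes $(p,\rho)$, so $d\models r|\U I$. Hence $d\models r|N_1D_1$. By $(*)_k$, applied to $(N_1,D_1)$ and $c'$, we get $d\models r|N_1c'$. Since $Nc\subseteq N_1c'$, this is a contradiction.
\end{proof}

Theorem~\ref{thm:A} is the special case of the next result where $p$ has no variables and $\rho$ is empty. The extra generality will be used in Section~\ref{sec:dpmin}.

\begin{thm}\label{thm:nip}
Let $r(x)$ be an invariant type, $p(v)$ an invariant $*$-type, and $\rho(x,v)$ a small set of formulas consistent with $r\cup p$. There are $\delta<|T|^+$, invariant $1$-types $q_i$ and positive integers $m_i$, for $i<\delta$, such that
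\begin{enumerate}
\item each $q_i^{(m_i)}$ escapes $(p,\rho)$, and
\item $p\otimes\bigotimes_{i<\delta}q_i^{(2m_i)}\doms r$, with a witness including $\rho$.
\end{enumerate}
If $T$ is strongly dependent, then $\delta$ is finite.
\end{thm}
\begin{proof}
Let $M_0$ be a base for $r$ and $p$ containing the parameters of $\rho$, and let $\lambda=|M_0|$. We build an increasing chain of models $M_i\prec\U$ of size $\lambda$, $M_i$-invariant $*$-types
\[p_i=p\otimes\bigotimes_{j<i}q_j^{(2m_j)},\]
and increasing sets of formulas $\rho_i$ over $M_i$, consistent with $r\cup p_i$. Start with $\rho_0=\rho$, and take unions at limit stages.

Suppose that, at stage $i$, no power of a $1$-type with a base of size $\lambda$ escapes $(p_i,\rho_i)$. Then we stop and set $\delta=i$. The second conclusion follows from Proposition~\ref{pr:key}, applied to $M_i$.

Otherwise, let $s_i=q_i^{(m_i)}$ be such a power. Forgetting variables shows that $s_i$ also escapes $(p,\rho)$. There is $\psi_i(x,z)\in r\otimes s_i$ such that
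\[r\cup(p_i\otimes s_i(z))\cup\rho_i\cup\{\neg\psi_i(x,z)\}\]
is consistent. Let $M_{i+1}\succ M_i$ be a base for $q_i$, of size $\lambda$, containing the parameters of $\psi_i$. Let $u'\models s_i$. By Remark~\ref{rem:basic}, the displayed set stays consistent when $r$ and $p_i\otimes s_i$ are replaced by their canonical extensions to $\U u'$. Therefore
\[\rho_{i+1}=\rho_i\cup\{\neg\psi_i(x,z),\psi_i(x,z')\}\]
is consistent with $r$ and $p_{i+1}=p_i\otimes s_i(z)\otimes s_i(z')$, as required.

It remains to bound the length of the construction. Suppose it reaches stage $\gamma\le|T|^+$, and realise $r\cup p_\gamma\cup\rho_\gamma$. This gives $d\models r$ and tuples $u_i,u_i'$, for $i<\gamma$, with $\models\neg\psi_i(d,u_i)\land\psi_i(d,u'_i)$. Extend them to a realisation $(I_i)_{i<\gamma}$ of $\bigotimes_{i<\gamma}s_i^{(\omega)}$ in which $I_i$ begins with $u_i',u_i$. The $I_i$ are mutually indiscernible over $M_\gamma$, and $d$ breaks each of them. So $\gamma<|T|^+$, and $\gamma$ is finite if $T$ is strongly dependent.
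\end{proof}

\section{The domination monoid: dp-minimal theories}\label{sec:dpmin}

Throughout this section $T$ is dp-minimal. Let $X$ and $Y$ be as in Theorem~\ref{thm:B}. They are disjoint by Fact~\ref{fact:dom}(\ref{d:comm}). We show that the classes in $X$ are idempotent, attach a weight to those in $Y$, and then put the two together.

\subsection{Types in one variable}

The first lemma uses dp-minimality in the manner of~\cite{dpinv}. For monadically $\mathsf{NIP}$ theories, a similar statement appears in~\cite{laskowski}.

\begin{lemma}\label{lemma:singleton}
Let $p,s$ be types with base $M$, where $s$ may have no variables. Let $W\supseteq M$ and $(d,b)\models(p\otimes s)|W$. If $c$ is a singleton and $d\nvDash p|Mbc$, then $\tp(bc/W)$ is $M$-invariant.
\end{lemma}
\begin{proof}
By Remark~\ref{rem:basic}, we may enlarge $W$ to an $|M|^+$-saturated model. Let $I$ consist of $d$ followed by an infinite Morley sequence of $p$ over $Wbcd$. Then $I$ is Morley over $Wb$, and $c$ breaks $I$ over $Mb$.

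Let $J\subseteq W$ be an infinite $M$-indiscernible sequence. By invariance of $p$ and $s$, the sequences $I,J$ are mutually indiscernible over $Mb$. By dp-minimality, $J$ is indiscernible over $Mbc$. Finally, if $a\equiv_M a'$ are in $W$, a coheir provides $a''\in W$ such that both $(a,a'')$ and $(a',a'')$ begin $M$-indiscernible sequences in $W$. Hence $a\equiv_{Mbc}a'$.
\end{proof}

\begin{co}\label{co:atoms}
If $r$ is invariant and $q$ is a nonrealised invariant $1$-type, then $r\doms q$ if and only if $r\nwort q$. In particular, two nonrealised invariant $1$-types are either weakly orthogonal or domination-equivalent.
\end{co}
\begin{proof}
Left to right is Fact~\ref{fact:dom}(\ref{d:wort}). If $r\nwort q$, there are $d\models r$, $c\models q$ and a common base $M$ such that $d\nvDash r|Mc$. Let $N$ be $|M|^+$-saturated with $M\prec N\prec\U$, and let $\rho=\tp(dc/N)$. If $(d',c')\models r\cup\rho$, then $\tp(c'/\U)$ is $M$-invariant by Lemma~\ref{lemma:singleton}. It agrees with $q$ over $N$, so it equals $q$.
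\end{proof}

In o-minimal theories, the next result follows from the Idempotency Lemma of~\cite{omin}.

\begin{pr}\label{pr:idem}
If $\class q\in X$, every nonempty finite product of $1$-types in the class $\class q$ is domination-equivalent to $q$.
\end{pr}
\begin{proof}
By Fact~\ref{fact:dom}(\ref{d:left}) and induction on the number of factors, it is enough to show that $q\doms q^{(2)}$ for every invariant $1$-type $q$ which is not generically stable.

Let $M$ be a base for $q$ over which the failure of $q$ to commute with itself is visible. Let $N$ be $|M|^+$-saturated, with $M\prec N\prec\U$. Write $a\lhd_W b$ iff $a\models q|W$ and $b\models q|Wa$. By the choice of $M$, the relation $\lhd_N$ is asymmetric. We will prove that
\[\text{if $a\models q$ and $a\lhd_N b$, then $a\lhd_\U b$.}\]
This shows that $q^{(2)}|N$ provides a witness.

\begin{claim}
Let $V$ be $N$ or $\U$, and let $W\supseteq V$. If $b\models q|W$, $c\models q|V$ and $b\nvDash q|Vc$, then $c\models q|W$.
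\end{claim}
\begin{claimproof}
There is $M'$ of size $|M|$, with $M\prec M'\prec V$, such that $b\nvDash q|M'c$. By Lemma~\ref{lemma:singleton}, $\tp(c/W)$ is $M'$-invariant, and it agrees with $q$ over $V$.
\end{claimproof}
By asymmetry, the Claim has the following consequence, for $W\supseteq N$.
\begin{equation}\tag{$\dagger$}\label{eq:up}
\text{If $a\models q|W$ and $a\lhd_N b$, then $b\models q|W$.}
\end{equation}
Call a sequence \emph{increasing} iff each of its terms is $\lhd_N$ each later one. We distinguish two cases.

\emph{Case 1: every finite increasing sequence of length at least $2$ is Morley over $N$.} Suppose that $a\models q$ and $a\lhd_N b$, but $\models\neg\phi(a,b,c)$ for some $c\in\U$ with $\phi(x,y,c)\in q^{(2)}$. Choose inductively $a_i\models q|Nca_{<i}b_{<i}$, and then $b_i$ such that $a_ib_i\equiv_{Nc}ab$ if $i$ is odd, and $a_i\lhd_{Nc}b_i$ if $i$ is even. By~\eqref{eq:up}, $b_i\models q|Na_{<i}b_{<i}$. So $a_0,b_0,a_1,b_1,\ldots$ is increasing, hence Morley over $N$. Then $\phi(x,y,c)$ alternates along the indiscernible sequence $(a_ib_i)_{i<\omega}$, against $\mathsf{NIP}$.

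\emph{Case 2: otherwise.} Let $(u,b_1,\ldots,b_n)$ be a shortest counterexample, so that $n\ge2$, and let $\tau$ be its type over $N$. By minimality, $(b_1,\ldots,b_n)$ is Morley over $N$. Since $u\lhd_N b_1$, the sequence $(b_2,\ldots,b_n)$ is not Morley over $Nub_1$. Hence it is not Morley over $M'ub_1$, for some $M'$ of size $|M|$ with $M\prec M'\prec N$.

Take any realisation of $\tau$, and any $W\supseteq N$ over which $(b_1,\ldots,b_n)$ is Morley. Lemma~\ref{lemma:singleton}, with $p=q^{(n-1)}$, $s=q$ and $c=u$, shows that $\tp(ub_1/W)$ is $M'$-invariant. It agrees with $q^{(2)}$ over $N$, and therefore
\begin{equation}\tag{$\ddagger$}\label{eq:down}
u\lhd_W b_1.
\end{equation}

Now let $a\models q$ and $a\lhd_N b$. By~\eqref{eq:up}, $b\models q$. Put $b_1=b$, and let $(b_2,\ldots,b_n)$ be Morley over $\U ab$. Then $(b_1,\ldots,b_n)$ is Morley both over $\U$ and over $Na$. Choose $u$ such that $(u,b_1,\ldots,b_n)\models\tau$. Using~\eqref{eq:down} for these two sets, we get $u\lhd_\U b$ and $a\lhd_N u$. Suppose that $b\nvDash q|\U a$. The Claim, with $V=\U$, $W=\U u$ and $c=a$, gives $a\models q|\U u$. Then $u\lhd_N a$, which contradicts asymmetry.
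\end{proof}

For $r$ an invariant type, let $X(r)=\{\class q\in X\mid r\doms q\}$.

\begin{lemma}\label{lemma:X}
For all invariant $p,r$ we have $X(p\otimes r)=X(p)\cup X(r)$.
\end{lemma}
\begin{proof}
The inclusion $\supseteq$ is clear. Let $\class q\in X$ be in neither $X(p)$ nor $X(r)$. By Corollary~\ref{co:atoms}, $q$ is weakly orthogonal to $p$ and to $r$. So it commutes with both, hence with $p\otimes r$. If $p\otimes r\doms q$, then $q$ commutes with itself by Fact~\ref{fact:dom}(\ref{d:comm}), a contradiction.
\end{proof}

\subsection{Weights}

For the generically stable part we adapt the classical calculus of weight. This requires moving dependencies from arbitrary sets of parameters to $\U$, which is the purpose of the next lemma. For related amalgamation results, see~\cite{invnip}.

\begin{lemma}\label{lemma:amalg}
Let $r(x),g(y)$ be types with base $M$, with $g$ generically stable. Let $B$ be small with $M\subseteq B\subset\U$, and let $\tau(x,y)$ be a type over $B$ extending $r|B$ and $g|B$. Then $r\cup g\cup\tau$ is consistent.
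\end{lemma}
\begin{proof}
Otherwise, there are $c\in\U$ and $\psi(y,c)\in g$ such that $(r|Bc)\cup\tau\vdash\neg\psi(y,c)$. We build an infinite Morley sequence of $g$ over $B$ on which $\psi(y,c)$ fails, against Fact~\ref{fact:nip}(\ref{f:gs}).

Let $E$ be the finite sequence built so far. Choose $(d,e)\models\tau$ such that $E$ is Morley over $Bde$. Since $g$ commutes with $r$ and with itself, $d\models r|BE$ and $e\models g|BE$. After conjugating $de$ over $BE$, we may assume $d\models r|BEc$. Then $\models\neg\psi(e,c)$, and we append $e$ to $E$.
\end{proof}

Let $q$ be generically stable, let $r$ be invariant, and let $B$ include a common base. If $e\models q|B$ and $d\models r|B$, then $e\models q|Bd$ if and only if $d\models r|Be$. When these conditions fail, we call $e$ and $d$ \emph{dependent over $B$}.

\begin{defin}
For $Z\subseteq Y$, a \emph{$Z$-product} is a finite product $g=q_0\otimes\ldots\otimes q_{n-1}$ of $1$-types whose classes lie in $Z$; its \emph{length} is $n$. The \emph{$Z$-weight} $\wt_Z(r)$ of an invariant type $r$ is the supremum of the lengths of those $Z$-products $g$ for which there are $e\models g$ and $d\models r$ such that every $e_i$ is dependent with $d$ over $\U$.
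\end{defin}

A $Z$-product is generically stable, and its factors may be permuted freely.

\begin{lemma}\label{lemma:weight}
Let $p,r$ be invariant types and $Z\subseteq Y$.
\begin{enumerate}
\item\label{w:fin} The weight $\wt_Z(r)$ is finite. If $q$ is a nonrealised invariant $1$-type, then $\wt_Z(q)$ is $1$ if $\class q\in Z$, and $0$ otherwise.
\item\label{w:base} Let $g$ be a $Z$-product of length $n$, and let $B$ include a common base for $r$ and $g$. If $e\models g|B$, $d\models r|B$, and every $e_i$ is dependent with $d$ over $B$, then $n\le\wt_Z(r)$.
\item\label{w:mon} If $p\doms r$, then $\wt_Z(p)\ge\wt_Z(r)$.
\item\label{w:add} We have $\wt_Z(p\otimes r)=\wt_Z(p)+\wt_Z(r)$.
\item\label{w:zero} If $\wt_Z(r)=0$, then $r$ is weakly orthogonal to every $Z$-product.
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{w:fin}) Let $e,d$ be as in the definition. Extend $e$ to a realisation $(I_i)_{i<n}$ of $\bigotimes_i q_i^{(\omega)}$, where $I_i$ begins with $e_i$ and all new terms realise the canonical extensions over $\U de$. This is possible because all the factors commute. The $I_i$ are mutually indiscernible over $\U$, and $d$ breaks each of them. So $n$ is bounded, and $n\le1$ if $d$ is a singleton. If $\class q\in Z$, taking $e=d$ gives $\wt_Z(q)=1$. Otherwise $\wt_Z(q)=0$, by Corollary~\ref{co:atoms}.

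(\ref{w:base}) Finitely many parameters witness the dependencies. So we may assume that $B$ is small and, after conjugating over the base, that $B\subset\U$. Now apply Lemma~\ref{lemma:amalg} to $\tp(de/B)$.

(\ref{w:mon}) Let $e,d$ witness $\wt_Z(r)$, and choose $a\models p$ such that $(a,d)$ satisfies a witness to $p\doms r$. If $a\models p|\U e_i$, then $d\models r|\U e_i$ by Fact~\ref{fact:dom}(\ref{d:base}). So every $e_i$ is dependent with $a$.

(\ref{w:add}) Let $e$ and $(a,d)\models p\otimes r$ witness $\wt_Z(p\otimes r)$. Let $e'$ be a maximal subtuple of $e$ realising the corresponding product over $\U d$, and let $e''$ be the rest. Each coordinate of $e'$ is dependent with $a$ over $\U d$, so $|e'|\le\wt_Z(p)$ by~(\ref{w:base}). We have $d\models r|\U e'$, and $e''$ realises the corresponding product over $\U e'$. By maximality, each coordinate of $e''$ is dependent with $d$ over $\U e'$. So $|e''|\le\wt_Z(r)$, again by~(\ref{w:base}).

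Conversely, let $e,d$ witness $\wt_Z(r)$. By Remark~\ref{rem:basic}, there are $e',a$ witnessing $\wt_Z(p)$ which realise the canonical extensions of their types to $\U de$. Then $e'e$ and $(a,d)$ witness the other inequality.

(\ref{w:zero}) Let $d\models r$, and let $e$ realise a $Z$-product. By~(\ref{w:base}) and induction on $j$, we have $d\models r|\U e_{<j}$ for all $j$.
\end{proof}

\subsection{The computation}

For $r$ an invariant type, define
\[\Phi(r)=\bigl(X(r),(\wt_{\{\xi\}}(r))_{\xi\in Y}\bigr)\in\mathscr P(X)\times\mathbb N^Y.\]
By Lemmas~\ref{lemma:X} and~\ref{lemma:weight}, the map $\Phi$ is monotone for $\doms$ and turns products into sums. By Corollary~\ref{co:atoms} and Lemma~\ref{lemma:weight}(\ref{w:fin}), it sends a nonrealised $1$-type to the generator indexed by its class. The \emph{support} of $r$ is the set of $\xi\in X\cup Y$ at which $\Phi(r)$ is nonzero.

A \emph{block} of class $\xi\in X\cup Y$ is a nonempty finite product of $1$-types, all of class $\xi$. Inequivalent $1$-types commute. Hence, up to permuting variables, a finite product of nonrealised $1$-types is a product of blocks of distinct classes.

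\begin{lemma}\label{lemma:blocks}
If $s_0,\ldots,s_k$ are blocks of distinct classes, then $\bigcup_i s_i(x^i)$ is complete.
\end{lemma}
\begin{proof}
By induction, it is enough to show that $s_0\wort s_1\otimes\ldots\otimes s_k$. The class $\xi$ of $s_0$ is not in the support of the latter product. If $\xi\in Y$, use Lemma~\ref{lemma:weight}(\ref{w:zero}). If $\xi\in X$, use Corollary~\ref{co:atoms}, Proposition~\ref{pr:idem} and Fact~\ref{fact:dom}(\ref{d:wort}).
\end{proof}

\begin{pr}\label{pr:generation}
Every invariant type is domination-equivalent to a finite product of $1$-types.
\end{pr}
\begin{proof}
Let $r(x)$ be invariant, and let $n=\wt_Y(r)$ be witnessed by the $Y$-product $g(v)$. Let $\rho_0(x,v)$ be a finite set of formulas, consistent with $r\cup g$, expressing that each $v_i$ is dependent with $x$. Apply Theorem~\ref{thm:nip} to $(g,\rho_0)$. We obtain a finite product $s$ of $1$-types such that $P=g\otimes s$ dominates $r$. We may take the witness $\rho\supseteq\rho_0$ to be a complete type over a base $N$ for all the types involved. We will show that $r\doms P$.

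Let $q$ be a factor of $s$. Some power $q^{(m)}$ escapes $(g,\rho_0)$, say by means of $u,e,d$. In particular, $q$ is not realised. Suppose that $q$ is generically stable, and let $j$ be least such that $d\nvDash r|\U u_{\le j}$. Over $\U u_{<j}$, the tuple $eu_j$ realises $g\otimes q$, and each of its $n+1$ coordinates is dependent with $d$. This contradicts Lemma~\ref{lemma:weight}(\ref{w:base}).

So $\class q\in X$. As $q^{(m)}\nwort r$, Proposition~\ref{pr:idem} gives $q\nwort r$, and Corollary~\ref{co:atoms} gives $r\doms q$. Thus $r$ dominates every block of $s$, again by Proposition~\ref{pr:idem}. Moreover $\wt_Y(P)=n$. By Lemma~\ref{lemma:blocks} and Fact~\ref{fact:dom}(\ref{d:union}), it only remains to prove that $r\doms g$.

\begin{claim}
Let $(d,e,f)\models\rho$, where $e$ corresponds to $g$ and $f$ to $s$. Let $h$ be a finite Morley sequence of $g$ over $N$. If $d\models r|Nh$, then $ef\models P|Nh$.
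\end{claim}
\begin{claimproof}
View $h$ as a tuple of singletons realising a $Y$-product over $N$. Suppose that the conclusion fails. Let $j$ be least such that $ef\nvDash P|Nh_{\le j}$, and put $B=Nh_{<j}$. Then $ef\models P|B$, and $h_j$ is dependent with $ef$ over $B$.

By commutation, $h$ realises its product over $Nd$. So there is $e'\equiv_{Nd}e$ such that $h$ realises this product over $Nde'$. Then $e'\models g|Nh$, hence $e'h_j$ realises a $Y$-product of length $n+1$ over $B$.

Each $e_i'$ is dependent with $ef$ over $B$. Otherwise $ef\models P|Ne'_i$, so $d\models r|Ne'_i$ by Fact~\ref{fact:dom}(\ref{d:base}), which is impossible because $\models\rho_0(d,e')$. By Lemma~\ref{lemma:weight}(\ref{w:base}) we get $\wt_Y(P)\ge n+1$, a contradiction.
\end{claimproof}

We conclude by showing that $r\cup\rho\vdash g$. Suppose that $(d,e,f)\models r\cup\rho$ and $\models\neg\psi(e,c)$, where $c\in\U$ and $\psi(v,c)\in g$. Choose inductively $d^ie^if^i\equiv_{Nc}def$ such that $d^i\models r|Nce^{<i}$. By the Claim, $(e^i)_{i<\omega}$ is Morley for $g$ over $N$. The formula $\psi(v,c)$ fails on all its terms, which contradicts Fact~\ref{fact:nip}(\ref{f:gs}).
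\end{proof}

\begin{thm}\label{thm:dpmin}
In a dp-minimal theory the domination monoid is well-defined and generated by the classes of $1$-types. The map $\Phi$ induces an isomorphism of partially ordered monoids
\[\Inv\cong\pfin(X)\oplus\bigoplus_Y\mathbb N.\]
\end{thm}
\begin{proof}
By Proposition~\ref{pr:generation}, the image of $\Phi$ is the right-hand side. Since $\Phi$ is monotone and additive, all we need to show is that $\Phi(r)\ge\Phi(r')$ implies $r\doms r'$.

We may assume that both $r$ and $r'$ are products of blocks of distinct classes. By Lemma~\ref{lemma:blocks} and Fact~\ref{fact:dom}(\ref{d:union}), it suffices that $r$ dominate each block $s$ of $r'$. Let $\xi=\class q$ be the class of $s$.

If $\xi\in X$, then $\xi\in X(r)$, and $s\domeq q$ by Proposition~\ref{pr:idem}. If $\xi\in Y$, then $r$ has a block of class $\xi$ at least as long as $s$. A block of class $\xi$ and length $n$ is domination-equivalent to $q^{(n)}$, because its factors commute and can be replaced one at a time using Fact~\ref{fact:dom}(\ref{d:left}). In both cases $r\doms s$.
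\end{proof}

\begin{co}
Let $r,r'$ be invariant types in a dp-minimal theory.
\begin{enumerate}
\item We have $r\wort r'$ if and only if $r$ and $r'$ have disjoint supports.
\item The types $r,r'$ commute if and only if $X(r)\cap X(r')=\emptyset$. In particular, $r$ is generically stable if and only if $X(r)=\emptyset$.
\item We have $r\domeq g\otimes s$, for some generically stable $g$ and some $s$ with $s\otimes s\domeq s$.
\item The type $r$ is domination-equivalent to the product of a definable type and a type finitely satisfiable in a small model.
\item If the home sort carries a definable linear order, for instance if $T$ is o-minimal, then $\Inv\cong\pfin(X)$.
\end{enumerate}
\end{co}
\begin{proof}
By Fact~\ref{fact:dom}, we may assume that $r,r'$ are products of blocks. The first point follows from Lemma~\ref{lemma:blocks}, since no nonrealised type is weakly orthogonal to itself. For the second, two blocks commute unless they have the same class and this lies in $X$, while a type with class in $X$ does not commute with itself. The third point is immediate from Theorem~\ref{thm:dpmin}. The fourth holds because the monoid is commutative and every invariant $1$-type is definable or finitely satisfiable in its base~\cite[Theorem~2.8]{dpinv}. In the last case, no nonrealised $1$-type commutes with itself, so $Y=\emptyset$.
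\end{proof}

\section{The domination monoid: beyond dp-minimality}\label{sec:beyond}

Our proofs apply to some theories of higher dp-rank.

\begin{rem}
Let $T$ be $\mathsf{NIP}$. Suppose that, for every model $N$, every finite tuple lies in some $\dcl(Nc_0\ldots c_{k-1})$, where each $c_i$ belongs to a dp-minimal set definable over $Nc_{<i}$. Then Theorem~\ref{thm:B} holds, with ``$1$-type'' read as ``type concentrating on a dp-minimal definable set''. Three changes are needed.
\begin{itemize}
\item In $(*)_k$, let $c$ range over such tuples. The inductive step is unaffected, because $c'$ is of the same form over $N_1\supseteq Nc_0$.
\item In Section~\ref{sec:dpmin}, choose bases containing the parameters of the relevant dp-minimal sets.
\item The finiteness in Theorem~\ref{thm:nip} and Lemma~\ref{lemma:weight} now comes from subadditivity of dp-rank~\cite{kou,guide}.
\end{itemize}
An example of dp-rank $2$ is a dense linear order partitioned into infinitely many dense classes, with a sort for the quotient.
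\end{rem}

On the other hand, finite dp-rank is not enough for the monoid to have the shape in Theorem~\ref{thm:B}.

\begin{eg}
Let $T$ be the theory of the Fra\"iss\'e limit of finite sets with two linear orders, which has dp-rank $2$. By quantifier elimination, an invariant type $p$ dominates an invariant type $q$ if and only if, in each order, every nonrealised cut of a coordinate of $q$ is the cut of a coordinate of $p$. Let $p_{\epsilon\eta}$ be the $1$-type at $\epsilon\infty$ in the first order and at $\eta\infty$ in the second. The class of $p_{+-}$ is minimal among the nonzero ones. It lies below the class of $p_{++}\otimes p_{--}$, but below the class of neither factor. This cannot happen in $\pfin(X)\oplus\bigoplus_Y\mathbb N$.
\end{eg}

Finally, Theorem~\ref{thm:A} fails without $\mathsf{NIP}$, even in supersimple theories.

\begin{eg}
Let $T$ be the theory of the generic $3$-uniform hypergraph, with edge relation $R$. Let $r(x_0,x_1)$ be the $\emptyset$-invariant type of two distinct new points such that $\neg R(x_i,a,b)$ and $R(x_0,x_1,a)$ hold for all $a,b\in\U$. Suppose that a small product $P$ of invariant $1$-types dominates $r$, with a complete witness $\rho$. Then $\rho$ identifies each $x_i$ with a coordinate of $P$. Otherwise, by free amalgamation, $P\cup\rho$ would not decide $R(x_i,a,b)$ for distinct $a,b\in\U$ not mentioned by $\rho$ and not among the realised coordinates of $P$. One of these two coordinates realises, over the other, the canonical extension of the $1$-type with no edges. So $P\cup\rho\vdash\neg R(x_0,x_1,a)$ for all $a\in\U$, a contradiction.
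\end{eg}

\begin{thebibliography}{99}
\bibitem{aem} P.~And\'ujar Guerrero, P.~E.~Eleftheriou and R.~Mennuni. Orthogonality and domination in o-minimal expansions of ordered groups. arXiv:2503.17120.
\bibitem{ck} A.~Chernikov and I.~Kaplan. Forking and dividing in $\mathrm{NTP}_2$ theories. \emph{J. Symb. Log.} 77, 2012.
\bibitem{dgl} A.~Dolich, J.~Goodrick and D.~Lippel. Dp-minimality: basic facts and examples. \emph{Notre Dame J. Form. Log.} 52, 2011.
\bibitem{ehm} C.~Ealy, D.~Haskell and J.~Ma\v r\'ikov\'a. Residue field domination in real closed valued fields. \emph{Notre Dame J. Form. Log.} 60, 2019.
\bibitem{hhm} D.~Haskell, E.~Hrushovski and D.~Macpherson. \emph{Stable Domination and Independence in Algebraically Closed Valued Fields}. Lecture Notes in Logic 30, Cambridge University Press, 2008.
\bibitem{hm} M.~Hils and R.~Mennuni. The domination monoid in henselian valued fields. \emph{Pacific J. Math.} 328, 2024.
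\bibitem{kou} I.~Kaplan, A.~Onshuus and A.~Usvyatsov. Additivity of the dp-rank. \emph{Trans. Amer. Math. Soc.} 365, 2013.
\bibitem{keisler} H.~J.~Keisler. Measures and forking. \emph{Ann. Pure Appl. Logic} 34, 1987.
\bibitem{laskowski} M.~C.~Laskowski. Forking and invariant types in monadic NIP theories. arXiv:2609.25129.
\bibitem{product} R.~Mennuni. Product of invariant types modulo domination-equivalence. \emph{Arch. Math. Logic} 59, 2020.
\bibitem{trees} R.~Mennuni. Weakly binary expansions of dense meet-trees. \emph{Math. Log. Q.} 68, 2022. arXiv:2006.13004.
\bibitem{omin} R.~Mennuni. The domination monoid in o-minimal theories. \emph{J. Math. Log.} 22, 2022.
\bibitem{dpord} P.~Simon. On dp-minimal ordered structures. \emph{J. Symb. Log.} 76, 2011.
\bibitem{distal} P.~Simon. Distal and non-distal NIP theories. \emph{Ann. Pure Appl. Logic} 164, 2013.
\bibitem{dpinv} P.~Simon. Dp-minimality: invariant types and dp-rank. \emph{J. Symb. Log.} 79, 2014.
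\bibitem{guide} P.~Simon. \emph{A Guide to NIP Theories}. Lecture Notes in Logic 44, Cambridge University Press, 2015.
\bibitem{invnip} P.~Simon. Invariant types in NIP theories. \emph{J. Math. Log.} 15, 2015.
\end{thebibliography}

\end{document}
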